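# Algebraically cofibrant and fibrant objects via loose cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourke and Henry proved that an accessible weak model structure transfers to the categories of algebraically cofibrant and algebraically fibrant objects, and that both transfers give Quillen equivalences. We give a short proof which checks the axioms directly. It rests on a form of Quillen's path object argument for cylinders that have no projection back to the object. We also connect each combinatorial weak model category to a Quillen model category by two Quillen equivalences, without using saturation.

## 1. Introduction

Nikolaus [N], and in full generality Bourke [B], showed that the objects of a combinatorial model category $\mathcal A$ equipped with chosen fillers form a Quillen equivalent model category. These *algebraically fibrant* objects are the algebras for a fibrant replacement monad $T$. Ching and Riehl [CR] proved a dual result for simplicial $\mathcal A$. It concerns the adjunction
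$$U: Q\text{-}\mathbf{Coalg}\rightleftarrows \mathcal A:G,$$
where $Q$ is a cofibrant replacement comonad, whose coalgebras are the *algebraically cofibrant* objects.

Without the enrichment the dual result fails, by an example of Campbell [BH, Example 23]. Bourke and Henry restored the symmetry by using the weak model categories of [H1, H2]. Their main theorem [BH, Theorems 20 and 27] says that an accessible weak model structure always transfers to $Q\text{-}\mathbf{Coalg}$ and to $T\text{-}\mathbf{Alg}$, giving Quillen equivalences. We reprove it in full as Theorems 12 and 14.

The difficulty is to control the trivial fibrations of coalgebras. The usual tool is the dual of Quillen's path object argument [Q], in the form given in [HKRS, Theorem 2.2.1]. It requires a cylinder $X\sqcup X\to I\to X$ of coalgebras, but in general only the first of these two maps is available.

Bourke and Henry get around this with an equivalence transfer theorem and a variant of it [BH, Theorem 11 and Proposition 17]. Their proof builds relative cylinders by gluing a cospan to itself [H1, Lemma 2.3.6]. It then obtains path objects from a recognition theorem [H1, Proposition 2.3.3], and gets the Quillen equivalence by analysing the derived counit. The assertion about semi-model structures needs a second recognition theorem [H2, §3].

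Our proof of the main theorem uses none of these steps. The observation, Lemma 9, is that the projection $I\to X$ is unnecessary. To prove that a trivial fibration out of $X$ is a weak equivalence, it is enough to extend it over $I$ from *one* end, and this is automatic when its target is fibrant. Both axioms of a weak model category then follow from a single factorisation each. The Quillen equivalence and the semi-model structure can be read off at once.

We keep two ingredients of the original proof: the published existence theorems for transferred weak factorisation systems, and the construction of coalgebras in Lemma 6, which we prove again. Apart from these we need only the basic facts in Properties 2 and the elementary Lemma 3.

The criterion of Section 4 also yields the equivalence transfer theorem. In Section 7 we obtain the rigidification results of [BH] in a shorter form.

- Two Quillen equivalences connect any accessible weak model category to an accessible left semi-model category with all objects fibrant, and dually.
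- Two Quillen equivalences connect any combinatorial weak model category to a combinatorial Quillen model category with all objects fibrant.

In [BH] the second zigzag has three steps, and both rely on the saturation construction of [H2, §4], which we do not need.

## 2. Background on weak model categories

### 2.1. The axioms

A *pre-model category* is a complete and cocomplete category with two weak factorisation systems, (cofibrations, trivial fibrations) and (trivial cofibrations, fibrations), in which trivial cofibrations are cofibrations. An object is *bifibrant* if it is cofibrant and fibrant.

Cofibrations between cofibrant objects and fibrations between fibrant objects are called *core*. A cofibration is *acyclic* if it lifts against the core fibrations, and a fibration is *acyclic* if the core cofibrations lift against it. Thus trivial implies acyclic. A *Quillen adjunction* is an adjunction whose left adjoint preserves cofibrations and trivial cofibrations.

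**Definition 1.** A pre-model category is a *weak model category* if it satisfies two axioms.

- *Cylinder axiom.* For each cofibration $A\to B$ with $A$ cofibrant and $B$ fibrant, the codiagonal factors as $B\sqcup_AB\to I\to B$, where the first map is a cofibration and its first leg $B\to I$ is acyclic.
- *Path axiom.* For each fibration $Y\to X$ with $Y$ cofibrant and $X$ fibrant, the diagonal factors as $Y\to P\to Y\times_XY$, where the second map is a fibration and its first leg $P\to Y$ is acyclic.

Factorisations of this form with $A=\emptyset$, or with $X=1$, are called *cylinder objects* and *path objects*.

A weak model category has a homotopy category. A map between objects that are each fibrant or cofibrant is a *weak equivalence* if it becomes invertible there. A Quillen adjunction is a *Quillen equivalence* if it induces an equivalence of homotopy categories.

**Properties 2.** We quote three facts about weak model categories, from [H1, §2.2 and Proposition 2.4.5].

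1. Weak equivalences include the identities, are closed under retracts, and satisfy 2-out-of-6: if $gf$ and $hg$ are weak equivalences, then so are $f$, $g$, $h$ and $hgf$. Hence they satisfy 2-out-of-3.
2. A core cofibration or core fibration is acyclic exactly when it is a weak equivalence. In particular, trivial cofibrations with cofibrant source and trivial fibrations with fibrant target are weak equivalences.
3. A Quillen adjunction $U\dashv G$ is a Quillen equivalence exactly when, for all cofibrant $X$ and fibrant $Y$, a map $X\to GY$ is a weak equivalence if and only if its transpose $UX\to Y$ is.

The next lemma collects three lifting arguments from [H2, §2].

**Lemma 3.** *In pre-model categories the following hold.*

1. *The left adjoint of a Quillen adjunction preserves acyclic cofibrations.*
2. *An acyclic cofibration with fibrant target is trivial.*
3. *If $j$ and $k$ are cofibrations, and $k$ and $kj$ are acyclic, then $j$ is acyclic.*

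*Proof.* Part (1) holds because the right adjoint preserves core fibrations.

For (2), factor the map as a trivial cofibration $i$ followed by a fibration $p$. Since $p$ is core, the map lifts against $p$, and so it is a retract of $i$.

For (3), let $pa=bj$ with $p$ a core fibration. The target of $b$ is fibrant, so $b=b'k$ for some $b'$. If $l$ fills the square $pa=b'(kj)$, then $lk$ fills the original square. ∎

### 2.2. Semi-model categories and accessibility

We use the definitions of [BH].

**Definition 4.** A pre-model category is *core left saturated* if its acyclic core cofibrations are trivial. It is a *right semi-model category* if it has a class $W$ of maps, containing the isomorphisms and satisfying 2-out-of-6, such that each cofibration and each core fibration is trivial exactly when it lies in $W$. The dual notions are *core right saturated* and *left semi-model category*.

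A weak factorisation system on a locally presentable category is *accessible* if it has an accessible functorial factorisation. It is *combinatorial* if it is generated by a set of maps. The same words apply to a pre-model category when they apply to both of its systems.

## 3. Background on algebraic weak factorisation systems

An algebraic weak factorisation system $(L,R)$ on $\mathcal A$ factors each map $f:X\to Y$ functorially as
$$X\xrightarrow{Lf}Ef\xrightarrow{Rf}Y,$$
where $L$ is a comonad and $R$ a monad on the arrow category, related by a distributive law. It *realises* the weak factorisation system whose two classes are the retracts of the maps $Lf$ and of the maps $Rf$.

Restricting $L$ to maps out of $\emptyset$ gives the comonad $Q$, with counit $\epsilon_Y=R(\emptyset\to Y)$. Thus $Q$-coalgebras are the $L$-coalgebras with source $\emptyset$. Dually, $R$ restricts to the monad $T$.

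**Properties 5.** We use the following standard results. In (2)–(5) the base category is locally presentable.

1. $L$-coalgebras form a double category [BG, §2.8]. In particular, $L$-coalgebras $\mathbf f:A\to B$ and $\mathbf g:B\to C$ have a composite $\mathbf g\cdot\mathbf f$, and the unique coalgebra structures $\mathbf 1$ on identity maps are units. If $(a,b):\mathbf f\to\mathbf f'$ and $(b,c):\mathbf g\to\mathbf g'$ are coalgebra morphisms, then so is $(a,c):\mathbf g\cdot\mathbf f\to\mathbf g'\cdot\mathbf f'$.
2. The coalgebras for an accessible comonad form a locally presentable category [CR, Appendix A]. So do the algebras for an accessible monad [AR, 2.78].
3. Given a left adjoint between locally presentable categories and an accessible weak factorisation system on its target, the preimage of the left class is the left class of an accessible weak factorisation system. The same holds for right adjoints and right classes [GKR, Theorem 2.6]. Both transfers preserve the property of being combinatorial, by [MR, Remark 3.8] and by the small object argument respectively.
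4. Each accessible weak factorisation system has an accessible algebraic realisation [GKR, Proposition 3.5].
5. The system generated by a set $J$ has an accessible algebraic realisation whose $T$-algebras are the objects $X$ with a chosen extension of every map $A\to X$ along every $j:A\to B$ in $J$. Their morphisms are the maps preserving these choices [G].

The following construction comes from the proof of [BH, Theorem 20].

**Lemma 6.** *For each $Q$-coalgebra $X$ and each map $f:UX\to Y$, there is a morphism of $Q$-coalgebras $j:X\to Z$ with $Uj=Lf$.*

*Proof.* Regard $X$ as an $L$-coalgebra $\mathbf x:\emptyset\to UX$, and let $\mathbf{Lf}$ be the cofree $L$-coalgebra on $f$. The square $(1,f):1_{UX}\to f$ transposes to a coalgebra morphism $\mathbf 1\to\mathbf{Lf}$. This morphism is $(1,\,E(1,f)\circ L1_{UX})=(1,Lf)$.

Composing it vertically with the identity of $\mathbf x$ gives a coalgebra morphism $(1_\emptyset,Lf):\mathbf x\to\mathbf{Lf}\cdot\mathbf x$. Take $Z=\mathbf{Lf}\cdot\mathbf x$. ∎

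## 4. The loose cylinder criterion

In this section $\mathcal C$ is a pre-model category. We fix a class $W$ of maps between cofibrant objects which contains their identities and satisfies 2-out-of-6.

**Definition 7.** A *loose cylinder* on a cofibrant object $X$ is a cofibration $(i_0,i_1):X\sqcup X\to I$ with $i_0,i_1\in W$.

No map $I\to X$ is required. Note that $i_0$ and $i_1$ are core cofibrations.

**Theorem 8.** *Suppose that*

- (a) *a core cofibration is acyclic exactly when it lies in $W$;*
- (b) *every bifibrant object has a loose cylinder.*

*Then:*

1. *a fibration between bifibrant objects is trivial exactly when it lies in $W$;*
2. *$\mathcal C$ is a weak model category;*
3. *its weak equivalences between cofibrant objects are the maps in $W$.*

The key step is the following lemma, which uses neither (a) nor (b).

**Lemma 9.** *Let $p:X\to Y$ be a trivial fibration between cofibrant objects, and let $(i_0,i_1):X\sqcup X\to I$ be a loose cylinder. If $p=hi_0$ for some $h:I\to Y$, then $p\in W$.*

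*Proof.* As $Y$ is cofibrant, $p$ has a section $s$. The square
$$
\begin{array}{ccc}
X\sqcup X & \xrightarrow{\ (1,\;shi_1)\ } & X\\
{\scriptstyle (i_0,i_1)}\big\downarrow & & \big\downarrow{\scriptstyle p}\\
I & \xrightarrow{\qquad h\qquad} & Y
\end{array}
$$
commutes, so it has a filler $k:I\to X$. From $ki_0=1$ we get $k\in W$, and hence $shi_1=ki_1\in W$. Also $ps=1\in W$. Applying 2-out-of-6 to
$$X\xrightarrow{\,hi_1\,}Y\xrightarrow{\;s\;}X\xrightarrow{\;p\;}Y$$
gives $p\in W$. ∎

The remainder of the proof is the usual passage from a class of equivalences to the axioms; compare [H2, §2].

*Proof of Theorem 8.* (1) Let $p:X\to Y$ be a fibration between bifibrant objects. Suppose that $p$ is trivial, and choose a loose cylinder on $X$. By (a) the leg $i_0$ is acyclic, so $p$ extends along it because $Y$ is fibrant. Lemma 9 gives $p\in W$.

Conversely, let $p\in W$ and write $p=qj$ with $j$ a cofibration and $q$ a trivial fibration. The middle object is bifibrant, so $q\in W$ by the previous paragraph. Hence $j\in W$, and $j$ is acyclic. It therefore lifts against $p$, which makes $p$ a retract of $q$.

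(2) For the cylinder axiom, factor $B\sqcup_AB\to B$ as a cofibration followed by a trivial fibration $q:I\to B$. Both $I$ and $B$ are bifibrant, so $q\in W$ by (1). The first leg $B\to I$ is a core cofibration and a section of $q$. It thus lies in $W$, and is acyclic by (a).

For the path axiom, factor $Y\to Y\times_XY$ as a trivial cofibration $d:Y\to P$ followed by a fibration. Both $Y$ and $P$ are bifibrant, and $d\in W$ by (a). The first leg $P\to Y$ is a fibration and a retraction of $d$. It thus lies in $W$, and is trivial by (1).

(3) Let $f:X\to Y$ be a map between cofibrant objects. Choose a trivial cofibration $r:Y\to Y'$ with $Y'$ fibrant, and write $rf=qj$ with $j$ a cofibration and $q$ a trivial fibration. The maps $r$ and $q$ lie in $W$ and are also weak equivalences. So $f$ belongs to either of these two classes exactly when $j$ does. For both classes, this means that $j$ is acyclic. ∎

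**Remark 10.** The extension $h$ cannot be omitted from Lemma 9. In Campbell's example the coalgebras are directed graphs, the cofibrations are the monomorphisms, and $W$ consists of the maps that are bijective on components. A single edge is a loose cylinder on the edgeless vertex $\bullet$, and it admits no map to $\bullet$. The trivial fibration $\bullet\sqcup\bullet\to\bullet$ is not in $W$.

We next recover the equivalence transfer theorem [BH, Theorem 11], and hence its dual. It is not used later in the paper. The parts of the proof that concern the Quillen equivalence follow [BH].

**Corollary 11.** *Let $U:\mathcal C\rightleftarrows\mathcal A:G$ be a Quillen adjunction, with $\mathcal A$ a weak model category. Then $\mathcal C$ is a weak model category and $U\dashv G$ is a Quillen equivalence if and only if both of the following hold.*

- (i) *Every map $UX\to Y$, with $X$ cofibrant and $Y$ fibrant, has the form $w\circ Uj$ for a cofibration $j$ and a weak equivalence $w$.*
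- (ii) *A core cofibration $j$ is acyclic whenever $Uj$ is.*

*Proof.* Write a bar for transposition. Assume (i) and (ii), and let $W$ consist of the maps between cofibrant objects that $U$ sends to weak equivalences. Condition (a) follows from (ii), Lemma 3(1) and Properties 2(2). For (b), take a trivial cofibration $r:UX\to Y$ with $Y$ fibrant, and apply (i) to $(r,r):U(X\sqcup X)\to Y$. So Theorem 8 applies.

Now let $Y$ be fibrant, and let $u:X'\to GY$ be a trivial fibration with $X'$ cofibrant. Write $\bar u=w\circ Uj$ as in (i). Lifting $j$ against $u$ gives $t$ with $tj=1$ and $ut=\bar w$. Thus $\bar u$ is a retract of $w$, and so a weak equivalence. A map $g:X\to GY$ with $X$ cofibrant has the form $ug'$, and then $\bar g=\bar u\circ Ug'$. Hence each of $g$ and $\bar g$ is a weak equivalence exactly when $g'\in W$, and Properties 2(3) applies.

Conversely, assume that we have a Quillen equivalence. For (i), factor the transpose $X\to GY$ as a cofibration $j$ followed by a trivial fibration $u$, and take $w=\bar u$. For (ii), let $j:A\to B$ be a core cofibration with $Uj$ acyclic, and let $r:UB\to Y$ be a trivial cofibration with $Y$ fibrant. Then $r$ and $r\circ Uj$ are weak equivalences. Hence so are $\bar r$ and $\bar rj$, and therefore $j$. ∎

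## 5. The model structure on algebraically cofibrant objects

**Theorem 12** (Bourke–Henry). *Let $\mathcal A$ be an accessible weak model category. Let $Q$ be the comonad of an accessible algebraic realisation $(L,R)$ of its (cofibration, trivial fibration) system. Then $Q\text{-}\mathbf{Coalg}$ carries an accessible weak model structure with the following properties.*

- (i) *The forgetful functor $U$ preserves and reflects cofibrations and trivial cofibrations.*
- (ii) *The adjunction $U:Q\text{-}\mathbf{Coalg}\rightleftarrows\mathcal A:G$ is a Quillen equivalence.*
- (iii) *All objects are cofibrant.*
- (iv) *$U$ preserves and reflects weak equivalences and acyclic cofibrations.*
- (v) *It is a right semi-model structure if $\mathcal A$ is core left saturated.*
- (vi) *It is combinatorial if $\mathcal A$ is.*

*Proof.* By Properties 5(2) and 5(3), there is an accessible pre-model structure on $Q\text{-}\mathbf{Coalg}$ satisfying (i) and (vi). For a coalgebra $X$, the object $UX$ is a retract of the cofibrant object $QUX$, which gives (iii). Let $W$ be the class of maps that $U$ sends to weak equivalences. We check the two hypotheses of Theorem 8.

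*Hypothesis (b).* Given any coalgebra $X$, choose a trivial cofibration $r:UX\to Y$ with $Y$ fibrant, and put $f=(r,r):U(X\sqcup X)\to Y$. By Lemma 6, $Lf$ underlies a cofibration $(i_0,i_1):X\sqcup X\to I$. The map $Rf:UI\to Y$ is a trivial fibration with fibrant target. So it is a weak equivalence, and $UI$ is fibrant. Since
$$Rf\circ Ui_0=r=Rf\circ Ui_1,$$
both legs lie in $W$.

*Hypothesis (a).* Acyclic cofibrations lie in $W$, by Lemma 3(1) and Properties 2(2). Conversely, let $j:A\to X$ be a cofibration in $W$, and take $i_0:X\to I$ as above. Then $Ui_0$ and $U(i_0j)$ are acyclic cofibrations with fibrant target, so they are trivial by Lemma 3(2). By (i), $i_0$ and $i_0j$ are trivial cofibrations. Lemma 3(3) now shows that $j$ is acyclic.

By Theorem 8 we have a weak model structure whose class of weak equivalences is $W$. Together with (i) and Properties 2(2), this proves (iv).

For (ii), let $Y$ be fibrant. The transpose of $g:X\to GY$ is $\epsilon_Y\circ Ug$, and the trivial fibration $\epsilon_Y$ is a weak equivalence. So $g$ is a weak equivalence exactly when its transpose is, and Properties 2(3) applies.

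For (v), a core fibration is trivial exactly when it lies in $W$, by (iii) and Theorem 8(1). A cofibration $j$ lies in $W$ exactly when the core cofibration $Uj$ is acyclic. If $\mathcal A$ is core left saturated, this says that $Uj$, or equivalently $j$, is trivial. These are the conditions of Definition 4. ∎

Lemma 9 also gives the criterion of [BH, Theorem 24], where it is stated for left semi-model categories.

**Corollary 13.** *In Theorem 12, suppose that $\mathcal A$ is core left saturated. Suppose also that the codiagonal of each coalgebra $X$ has a factorisation which $U$ sends to a cylinder object for $UX$. Then $Q\text{-}\mathbf{Coalg}$ is a Quillen model category.*

*Proof.* Write the factorisation as $(i_0,i_1):X\sqcup X\to I$ followed by $\sigma:I\to X$. Since $i_0\in W$, we get $\sigma\in W$ and then $i_1\in W$, so this is a loose cylinder. Any trivial fibration $p:X\to Y$ equals $(p\sigma)i_0$, and so lies in $W$ by Lemma 9.

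Conversely, write a fibration $p\in W$ as $qj$, with $j$ a cofibration and $q$ a trivial fibration. Then $j\in W$, so $j$ is trivial by (v), and $p$ is a retract of $q$. Thus the trivial fibrations are the fibrations in $W$. By (v), the trivial cofibrations are the cofibrations in $W$. ∎

## 6. The model structure on algebraically fibrant objects

**Theorem 14** (Bourke–Henry). *Let $\mathcal A$ be an accessible weak model category. Let $T$ be the monad of an accessible algebraic realisation of its (trivial cofibration, fibration) system. Then $T\text{-}\mathbf{Alg}$ carries an accessible weak model structure with the following properties.*

- (i) *The forgetful functor $V$ preserves and reflects fibrations and trivial fibrations.*
- (ii) *The adjunction $F:\mathcal A\rightleftarrows T\text{-}\mathbf{Alg}:V$ is a Quillen equivalence.*
- (iii) *All objects are fibrant.*
- (iv) *$V$ preserves and reflects weak equivalences and acyclic fibrations.*
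- (v) *It is a left semi-model structure if $\mathcal A$ is core right saturated.*
- (vi) *It is combinatorial if $\mathcal A$ is.*

*Proof.* Properties 5(2) and 5(3) provide an accessible pre-model structure satisfying (i) and (vi). After its first sentence, the proof of Theorem 12 makes no use of local presentability or accessibility. The notions of weak model category and of algebraic weak factorisation system are self-dual, so the rest of that proof applies to $\mathcal A^{\mathrm{op}}$. ∎

The proof of Corollary 13 dualises in the same way.

**Corollary 15.** *In Theorem 14, suppose that $\mathcal A$ is core right saturated. Suppose also that the diagonal of each algebra $X$ has a factorisation which $V$ sends to a path object for $VX$. Then $T\text{-}\mathbf{Alg}$ is a Quillen model category.*

## 7. From weak model categories to Quillen model categories

Each of the two constructions supplies the saturation hypothesis needed by the other. This gives [BH, Theorems 34 and 35] directly.

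**Theorem 16.** *Let $\mathcal A$ be an accessible weak model category. A zigzag of two Quillen equivalences connects $\mathcal A$ to an accessible left semi-model category with all objects fibrant. Another connects it to an accessible right semi-model category with all objects cofibrant.*

*Proof.* Choose algebraic realisations by Properties 5(4). Form $\mathcal B=Q\text{-}\mathbf{Coalg}$, and then $T\text{-}\mathbf{Alg}$ over $\mathcal B$. We obtain left Quillen equivalences
$$\mathcal A\longleftarrow\mathcal B\longrightarrow T\text{-}\mathbf{Alg}.$$
Every cofibration of $\mathcal B$ is core, so its acyclic fibrations are trivial. Hence $\mathcal B$ is core right saturated, and Theorem 14(v) applies. For the second claim, perform the two constructions in the opposite order and use Theorem 12(v). ∎

**Theorem 17.** *A zigzag of two Quillen equivalences connects each combinatorial weak model category to a combinatorial Quillen model category with all objects fibrant.*

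*Proof.* Use the zigzag displayed above. Now $\mathcal B$ is combinatorial, and we take $T$ as in Properties 5(5), for a set $J$ generating the trivial cofibrations of $\mathcal B$. Then $T\text{-}\mathbf{Alg}$ is combinatorial and all its objects are fibrant. By Corollary 15, it remains to lift path objects, which we do by the method of [B, Theorem 19].

Let $X$ be a $T$-algebra. Since $VX$ is bifibrant, the path axiom gives a path object
$$VX\xrightarrow{\;d\;}P\xrightarrow{\;q\;}VX\times VX,$$
in which $d$ is a split monomorphism. Given $j:A\to B$ in $J$ and $a:A\to P$, we choose an extension of $a$ along $j$ as follows.

- If $a=da'$, for a necessarily unique $a'$, take $d$ composed with the chosen extension of $a'$.
- Otherwise, let $b$ be the chosen extension of $qa$ in the algebra $X\times X$, and take any filler of the square $qa=bj$.

This makes $P$ a $T$-algebra, and $d$ preserves the choices by the first rule. The map $q$ preserves the choices made by the second rule by construction. It preserves those made by the first rule because $qd$ is the diagonal, which is a morphism of algebras. So the path object lifts to $T\text{-}\mathbf{Alg}$. ∎

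## References

[AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.

[B] J. Bourke, Equipping weak equivalences with algebraic structure, *Math. Z.* 294 (2020). arXiv:1712.02523.

[BG] J. Bourke and R. Garner, Algebraic weak factorisation systems I: accessible AWFS, *J. Pure Appl. Algebra* 220 (2016). arXiv:1412.6559.

[BH] J. Bourke and S. Henry, Algebraically cofibrant and fibrant objects revisited, arXiv:2005.05384 (2020).

[CR] M. Ching and E. Riehl, Coalgebraic models for combinatorial model categories, *Homology Homotopy Appl.* 16 (2014), 171–184.

[G] R. Garner, Understanding the small object argument, *Appl. Categ. Structures* 17 (2009).

[GKR] R. Garner, M. Kędziorek and E. Riehl, Lifting accessible model structures, *J. Topol.* 13 (2020), 59–76.

[H1] S. Henry, Weak model categories in classical and constructive mathematics, *Theory Appl. Categ.* 35 (2020). arXiv:1807.02650. Numbered results are cited as in [BH].

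[H2] S. Henry, Combinatorial and accessible weak model categories, *J. Pure Appl. Algebra* 227 (2023). arXiv:2005.02360.

[HKRS] K. Hess, M. Kędziorek, E. Riehl and B. Shipley, A necessary and sufficient condition for induced model structures, *J. Topol.* 10 (2017). arXiv:1509.08154.

[MR] M. Makkai and J. Rosický, Cellular categories, *J. Pure Appl. Algebra* 218 (2014). arXiv:1304.7572.

[N] T. Nikolaus, Algebraic models for higher categories, *Indag. Math.* 21 (2011).

[Q] D. Quillen, *Homotopical Algebra*, Lecture Notes in Mathematics 43, Springer, 1967.
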